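\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{a4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{note}{Remark}

\newcommand{\VM}[1]{\textnormal{\textsc{Var-Memb}}$(#1)$}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Completely regular members of a finitely generated semigroup
variety can be recognized in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each finite semigroup $B$, we give a polynomial algorithm that
decides whether a finite completely regular semigroup lies in the
variety generated by $B$. In particular, the variety of every
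finite completely regular semigroup, finitely based or not, has
its finite membership problem in~\textsf{P}.
\end{abstract}

\section{Motivation and overview}

Each finite algebra $B$ gives rise to a decision problem \VM{B}:
\emph{does a finite algebra $A$, presented by its operation
tables, lie in the variety $\var B$ generated by $B$?} Although
$A$ has to be compared against infinitely many identities, the
problem is decidable~\cite{Ka52}. It can be solved in double
exponential time~\cite{BS00}, and for a suitable $B$ it is
\textsf{2-EXPTIME}-complete~\cite{Ko09}. For semigroups, questions
about its complexity go back to Almeida~\cite[Problem~1]{Al94} and
to Kharlampovich and Sapir~\cite[Problem~3.11]{KS95}; a recent
account can be found in~\cite{HJ}.

Much of the subsequent progress has concerned lower bounds.
Jackson and McKenzie~\cite{JM06} constructed a semigroup $B$ for
which \VM{B} is \textsf{NP}-hard, and Jackson~\cite{Ja15} proved
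the same for the 6-element Brandt monoid $B_2^1$. Kl\'{\i}ma, Kunc
and Pol\'ak~\cite{KKP} found $\mathcal{J}$-trivial monoids for
which the problem is \textsf{co-NP}-complete. Combining the last
two results, Jackson~\cite{Ja26} has recently reached hardness for
the class \textsf{DP}.

The standard source of upper bounds is the finite basis property:
a finite identity basis of $B$ can be checked in $A$ in polynomial
time. This takes care of finite groups, by the Oates--Powell
theorem~\cite{OP64}, and of finite bands. The natural common
generalization of groups and bands is the class of
\emph{completely regular} semigroups, that is, semigroups covered
by their subgroups. Rasin showed that a finite completely regular
semigroup is finitely based whenever its idempotents form a
subsemigroup. The method cannot reach the whole class, however,
because Mashevitzky constructed a finite simple semigroup with no
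finite identity basis\footnote{See the survey~\cite{Vo01} for
these results, and also~\cite{BKM}. Every finite simple semigroup
is completely regular.}. To the best of our knowledge, it has
remained open whether \VM{B} can be intractable for a completely
regular, or even a simple, finite semigroup~$B$.

We settle this question: \VM{B} belongs to \textsf{P} for every
finite completely regular semigroup $B$. In fact, the restriction
can be moved from the generator of the variety to the input.
\emph{For an arbitrary finite semigroup $B$, the problem \VM{B} is
solvable in polynomial time on completely regular inputs.} Here
$B$ may be a full transformation monoid, a matrix monoid over a
finite field, or any of the hard examples listed above.

A finite semigroup is completely regular exactly when it is
regular and each of its regular $\mathcal{J}$-classes is a
subsemigroup. The monoid $B_2^1$ has the first of these properties
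and $\mathcal{J}$-trivial monoids have the second. Hence, unless
$\mathsf{P}=\mathsf{NP}$, neither property of $B$ alone puts
\VM{B} into \textsf{P}.

Our proof replaces the identities of $B$ by \emph{linear}
identities of a fixed direct power of $B$ over small prime fields.
In Section~2 we show that nothing is lost by this replacement on
the subgroups of a completely regular semigroup, and we derive a
membership criterion. In Section~3 we show that the values of all
linear identities span an ideal computable in polynomial time, and
we turn the criterion into an algorithm.

We use basic facts about semigroups~\cite{ClPr} and about
finite-dimensional associative algebras~\cite{Pi82}. All
semigroups and groups below are finite. The letters $\cB$ and
$\cC$ stand for finite non-empty sets of semigroups. By Birkhoff's
theorem, a finite semigroup belongs to the variety $\var\cB$ if
and only if it is a homomorphic image of a subsemigroup of a
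finite direct product of members of $\cB$. For a statement $E$, we
put $[E]=1$ if $E$ is true and $[E]=0$ otherwise.

The \emph{kernel} of a semigroup $S$ is its least ideal. It is the
disjoint union of the minimal left ideals of $S$, and also of the
minimal right ideals. A minimal left ideal meets a minimal right
ideal in a group, and these groups are precisely the sets $eSe$,
where $e$ is an idempotent in the kernel. A surjective
homomorphism maps the kernel onto the kernel and minimal one-sided
ideals onto minimal one-sided ideals.

By Clifford's theorem, Green's relation $\mathcal{J}$ on a
completely regular semigroup $A$ is a congruence whose classes are
simple subsemigroups and whose quotient is a semilattice. We call
these classes the \emph{components} of $A$. Thus, the component of
a product depends only on the set of its factors. For a component
$J$, let
\[A_J=\bigcup_{J'\ge J}J'.\]
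This is a completely regular subsemigroup with kernel $J$.

\section{Completely regular semigroups in finitely generated varieties}

If $L$ is a minimal left ideal of a semigroup $S$, then so is $Ls$
for each $s\in S$. Hence $S$ acts on the right on the set of its
minimal left ideals. We denote the resulting transformation
semigroup by $r(S)$. The elements of a minimal left ideal $L$ act
as the constant map with value $L$. Therefore $r(S)$ is a
\emph{transformation semigroup with constants}, by which we mean a
semigroup of transformations, acting on the right, that contains
all constant maps. Dually, the left action of $S$ on its minimal
right ideals defines a homomorphic image $l(S)$ of $S$.

In a transformation semigroup $T$ with constants, the constant
maps form the only minimal right ideal, and each constant map
forms a minimal left ideal by itself. Consequently,
\begin{equation}
\label{eq:const} r(T)\cong T\quad\text{and}\quad |l(T)|=1.
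\end{equation}
Let $\cB^r$ and $\cB^l$ be the sets of all semigroups $r(S)$ and
$l(S)$, respectively, where $S$ runs over the subsemigroups of
members of $\cB$.

\begin{lemma}
\label{actions} For every semigroup $A$, we have $r(A)\in\var\cB$
if and only if $r(A)\in\var\cB^r$. Dually, $l(A)\in\var\cB$ if and
only if $l(A)\in\var\cB^l$.
\end{lemma}

\begin{proof}
One implication follows from $\cB^r\subseteq\var\cB$. For the
other, suppose that $T=r(A)$ is a homomorphic image of a subdirect
product $S$ of subsemigroups $S_1,\dots,S_m$ of members of $\cB$.
Then $T\cong r(T)$ is a homomorphic image of $r(S)$.

A minimal left ideal of $S$ is determined by its projections to
the $S_i$. Indeed, let $L$ and $L'$ have the same projections, and
take idempotents $e\in L$ and $e'\in L'$. An idempotent in a
minimal left ideal is a right identity of that ideal, so
$e_ie'_i=e_i$ for all $i$. Thus $e=ee'\in L'$ and $L=L'$. It
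follows that the image of $s\in S$ in $r(S)$ is determined by its
image in $r(S_1)\times\dots\times r(S_m)$. Hence $r(S)$ and $T$
lie in $\var\cB^r$.
\end{proof}

The semigroups $r(A)$ and $l(A)$ do not distinguish elements of a
subgroup in the kernel of $A$. For that purpose we use identities
of the kind studied in the theory of varieties of representations,
cf.~\cite{Vov91}. Let $C$ be a semigroup and $p$ a prime. A
\emph{linear identity} of $C$ over the field $\Fp$ is a polynomial
$F(x_1,\dots,x_N)$ in non-commuting variables, with coefficients
in $\Fp$ and no constant term, that vanishes in the semigroup
algebra $\Fp C$ whenever elements \emph{of $C$} are substituted
for the variables. For a semigroup $A$, let $I_p(C,A)$ be the
subspace of $\Fp A$ spanned by the elements $F(a_1,\dots,a_N)$,
where $F$ is a linear identity of $C$ and $a_1,\dots,a_N\in A$.
This subspace is an ideal, since multiplying a linear identity by
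a variable gives a linear identity.

Put $D(c)=1+c^{c(c+1)}$. Given $\cB$, let $B$ be the direct
product of its members and let $C=B^{D(|B|)}$. We call a semigroup
$A$ \emph{$\cB$-separated} if, whenever $a$ and $a'$ are distinct
elements of a subgroup in the kernel of $A$, there is a prime
$p\le|B|$ such that $a-a'\notin I_p(C,A)$.

Let $R_2$ be the 2-element right zero semigroup and $R_2^1$ the
same semigroup with an identity element adjoined. We can now state
the membership criterion.

\begin{thm}
\label{criterion} A completely regular semigroup $A$ belongs to
$\var\cB$ if and only if the following four conditions hold:
\begin{itemize}
\item[\textup{(S)}] $A$ has only one component, or $\var\cB$
contains the $2$-element semilattice;
\item[\textup{(H)}] $A_J$ is $\cB$-separated for each component $J$;
\item[\textup{(R)}] $r(A_J)\in\var\cB$ for each component $J$;
\item[\textup{(L)}] $l(A_J)\in\var\cB$ for each component $J$.
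\end{itemize}
If $\cB$ consists of transformation semigroups with constants and
$R_2^1\in\var\cB$, then condition \textup{(R)} may be omitted.
\end{thm}

The main difficulty is the necessity of (H). It rests on a
property of subgroups of direct products, which we establish in
the next three statements. In them, maps are written on the left.

Let $X\subseteq X_1\times\dots\times X_m$, where the $X_i$ are
finite sets. A function $X\to\Fp$ has \emph{degree at most $d$} if
it is the restriction of a sum of functions on the product, each
depending on at most $d$ coordinates. Equivalently, it is a
polynomial of degree at most $d$ in the indicators $[x_i=y]$,
$y\in X_i$. Degree bounds add under multiplication of functions.
There is also a \emph{substitution rule}: if $\omega$ has degree
at most $d$ on $Y\subseteq Y_1\times\dots\times Y_m$, and
$\rho\colon X\to Y$ is a map for which all the indicators
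$[\rho(x)_i=y]$ have degree at most $d'$, then $\omega\circ\rho$
has degree at most $dd'$.

Given a normal subgroup $N$ of a group $G$, we say that a function
$\omega$ on $G$ \emph{separates $g$ from $N$} if $\omega$ is
constant on every coset of $N$ and $\omega(g)\ne\omega(1)$.

We start with $p$-groups. The argument is related to the familiar
polynomial formulas for multiplication in nilpotent groups,
cf.~\cite{LS98}.

\begin{lemma}
\label{pgroups} Let $G\le G_1\times\dots\times G_m$, where each
$G_i$ is a $p$-group of order at most $p^h$. If $N$ is a normal
subgroup of $G$ and $g\in G\setminus N$, then some function
$G\to\Fp$ of degree at most $p^{h(h+1)}$ separates $g$ from $N$.
\end{lemma}

\begin{proof}
We induct on $h$, the case $h=0$ being vacuous. For each $i$,
choose a homomorphism $\lambda_i$ from $G_i$ to the additive group
of $\Fp$, surjective unless $G_i$ is trivial. Together they define
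a homomorphism $\lambda\colon G\to\Fp^m$. Its kernel $K$ lies in
the product of the groups $\ker\lambda_i$, whose orders do not
exceed $p^{h-1}$.

Choose $g_1,\dots,g_s\in N$ and $g_{s+1},\dots,g_t\in G$ so that
$\lambda(g_1),\dots,\lambda(g_s)$ form a basis of $\lambda(N)$ and
$\lambda(g_1),\dots,\lambda(g_t)$ form a basis of $\lambda(G)$.
Write $\lambda(x)=\sum_j\xi_j(x)\lambda(g_j)$. Each $\xi_j(x)$ is
a linear form in the $\lambda_i(x_i)$, and so has degree at
most~1. For $j>s$, the function $\xi_j$ is constant on the cosets
of $N$. If $\xi_j(g)\ne0$ for some $j>s$, we are done. Otherwise
the coset $gN$ meets $K$, and we may assume that $g\in K$.

Reading the exponents as integers between $0$ and $p-1$, put
\[w(x)=g_1^{\xi_1(x)}\cdots g_t^{\xi_t(x)},\qquad \rho(x)=w(x)^{-1}x.\]
Then $\rho$ maps $G$ into $K$ and fixes every element of $K$.
Modulo $N$, the first $s$ factors of $w(x)$ disappear. Therefore
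$x\equiv x'\pmod N$ implies $\rho(x)\equiv\rho(x')\pmod{N\cap K}$.

To bound the degree of $\rho$, we write the $i$-th coordinate of
$w(x)$ in the group algebra $\Fp G_i$ as
\[w(x)_i=\prod_{j=1}^t\Bigl(1+\bigl((g_j)_i^{\xi_j(x)}-1\bigr)\Bigr).\]
The augmentation ideal of $\Fp G_i$ is nilpotent and has dimension
less than $p^h$, so any product of $p^h$ of its elements is zero.
After expanding, we get a sum of terms each of which involves
fewer than $p^h$ of the $\xi_j(x)$. Every $\Fp$-valued function of
a single $\xi_j(x)$ has degree at most $p-1$. Taking the
coefficient of $y\in G_i$, we see that $[w(x)_i=y]$ has degree at
most $(p^h-1)(p-1)$. Hence
\[[\rho(x)_i=z]=\sum_{y\in G_i}[w(x)_i=y]\,[x_i=yz]\]
has degree at most $p^{h+1}$.

By induction, a function $\omega$ on $K$ of degree at most
$p^{(h-1)h}$ separates $g$ from $N\cap K$. Then $\omega\circ\rho$
separates $g$ from $N$ and has degree at most
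$p^{h^2+1}\le p^{h(h+1)}$.
\end{proof}

To pass from an arbitrary group to a $p$-group, we use polynomial
maps with minimal image, a device from the tame congruence theory
of Hobby and McKenzie~\cite{HM88}. We prove the version that we
need directly. A \emph{polynomial map} of a group $G$ is a map
given by an expression
\[g_0x^{\varepsilon_1}g_1\cdots x^{\varepsilon_s}g_s,\qquad
g_j\in G,\ \varepsilon_j=\pm1.\]
Such a map preserves congruence modulo every normal subgroup. With
a prime $p$ fixed, the \emph{weight} of the expression is
$\varepsilon_1+\dots+\varepsilon_s$ modulo $p$. Let $\mathcal{F}$
be the set of maps that have an expression of weight~1. It is a
monoid under composition. If $L$ is a normal subgroup and $zL$ is
a central element of $G/L$ with $z^p\in L$, then
\begin{equation}
\label{eq:central} f(xz)\equiv f(x)z\pmod L\quad\text{for all
$f\in\mathcal{F}$ and $x\in G$.}
\end{equation}

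\begin{lemma}
\label{minimal} There is an idempotent map $e\in\mathcal{F}$ such
that the restrictions of the maps $e\circ f$, $f\in\mathcal{F}$,
to the set $U=e(G)$ form a $p$-group of permutations of $U$.
\end{lemma}

\begin{proof}
Choose $e\in\mathcal{F}$ with image of the least possible size.
Replacing $e$ by a power, we may assume that it is idempotent. For
$f\in\mathcal{F}$, the image of $e\circ f\circ e$ is contained in
$U$ and hence equals $U$. Thus the restrictions in question are
permutations of $U$. They are closed under composition, so they
form a group $P$.

Let $M/L$ be a chief factor of $G$. We claim that if $t\in P$
satisfies $t(u)\equiv u\pmod M$ for all $u\in U$, then
$t^p(u)\equiv u\pmod L$ for all $u\in U$. Applying this along a
chief series shows that $P$ is a $p$-group.

\smallskip
\noindent\textbf{\emph{Case 1}.} \emph{The factor $M/L$ has order
$p$ and is central in $G/L$.}

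Write $t(u)=uz$ with $z\in M$. By \eqref{eq:central} and induction
on $j$, we have $t^j(u)\equiv uz^j\pmod L$. Take $j=p$.

\smallskip
\noindent\textbf{\emph{Case 2}.} \emph{The factor $M/L$ is not
central in $G/L$, or its order is not $p$.}

It suffices to show that elements $u,v\in U$ congruent modulo $M$
are congruent modulo $L$. Suppose that
$z=u^{-1}v\in M\setminus L$. Consider all expressions $q(x)$ of
weight~0 that are products of conjugates of $x^{\pm1}$ by elements
of $G$. Their values $q(z)$ form a normal subgroup $Z\le M$ of
$G$, which contains $z^p$ and all commutators $z^{-1}y^{-1}zy$,
$y\in G$. If $Z\le L$, then $zL$ generates a central subgroup of
order $p$ in $G/L$. This subgroup must be $M/L$, contrary to the
assumption of this case. Thus $ZL=M$, and $q(z)\equiv z\pmod L$
for one of our expressions $q$.

The map $f(x)=x\cdot q(u^{-1}x)^{-1}$ belongs to $\mathcal{F}$. It
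satisfies $f(u)=u$ and $f(v)\equiv vz^{-1}=u\pmod L$. So the
permutation $(e\circ f)|_U\in P$ sends $u$ and $v$ to elements
congruent modulo $L$. Its inverse also lies in $P$ and therefore
preserves this congruence. Hence $u\equiv v\pmod L$, a
contradiction.
\end{proof}

\begin{prop}
\label{groups} Let $G\le G_1\times\dots\times G_m$, where each
$G_i$ is a group of order at most $c$. If $N$ is a normal subgroup
of $G$ and $g\in G\setminus N$, then for some prime $p\le c$ there
is a function $G\to\Fp$ of degree at most $D(c)$ that separates
$g$ from $N$.
\end{prop}

\begin{proof}
Suppose first that $gN$ is a central element of prime order $p$ in
$G/N$. Then $p$ divides some $|G_i|$, so $p\le c$. We show that in
this case degree $D(c)-1$ suffices.

Take $e$, $U$ and the $p$-group $P$ from Lemma~\ref{minimal}, and
let $U_i$ be the $i$-th projection of $U$. Polynomial maps act
coordinatewise, so each $t\in P$ induces a permutation $t_i$ of
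$U_i$. The map $t\mapsto(t_1,\dots,t_m)$ embeds $P$ into a product
of $p$-groups whose orders divide $c!$ and hence are at most
$p^c$. For $y\in G$, define $\rho(y)\in P$ by
\[\rho(y)(u)=e(uy),\qquad u\in U.\]
The coordinate $\rho(y)_i$ depends only on $y_i$.

The group $P$ permutes the classes of $U$ modulo $N$. Let $Q$ be
the kernel of this action. If $y\equiv y'\pmod N$, then
$\rho(y)\equiv\rho(y')\pmod Q$. Moreover, $\rho(1)$ is the
identity, while $\rho(g)\notin Q$ because
$e(ug)\equiv ug\not\equiv u\pmod N$ by \eqref{eq:central}.
Lemma~\ref{pgroups} gives a function $\omega$ on $P$ of degree at
most $p^{c(c+1)}\le D(c)-1$ that separates $\rho(g)$ from $Q$.
Then $\omega\circ\rho$ obeys the same degree bound and separates
$g$ from $N$.

Now consider the general case. Enlarging $N$, we may assume that
it is maximal among the normal subgroups that omit $g$. Then $G/N$
has a least non-trivial normal subgroup $M/N$, and $g\in M$. Let
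$H/N$ be the centralizer of $M/N$ in $G/N$. A standard argument
shows that $H$ contains the kernel $E_i$ of one of the projections
$G\to G_i$. Namely, let $K$ be minimal among the normal subgroups
of $G$ contained in $M$ but not in $N$. Then $KN=M$, and
$K\not\le E_i$ for some $i$. By minimality $K\cap E_i\le N$. All
commutators of elements of $K$ with elements of $E_i$ lie in
$K\cap E_i$, whence $E_i\le H$.

Thus the indicator $\chi(x)=[x\in H]$ depends on a single
coordinate and is constant on the cosets of $N$. If $g\notin H$,
we take $\chi$ and $p=2$. If $g\in H$, then $M/N$ has non-trivial
center and so is an elementary abelian $p$-group for some prime
$p$. In this case $gN$ is central of order $p$ in $H/N$. By the
first part of the proof, $p\le c$ and some function $\omega$ on
$H$ of degree at most $D(c)-1$ separates $g$ from $N$. Extend
$\omega$ to $G$ within the same degree bound. The product
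$\chi\omega$ is the required function.
\end{proof}

\begin{cor}
\label{separated} Every finite semigroup in $\var\cB$ is
$\cB$-separated.
\end{cor}

\begin{proof}
Let $B$ and $C$ be as in the definition, and let $\pi\colon S\to
A$ be a surjective homomorphism with $S\le B^m$. Take distinct
elements $a,a'$ of a subgroup in the kernel of $A$. The identity
of this subgroup has a preimage in the kernel of $S$; passing to a
power, we get an idempotent preimage $e$. The group $G=eSe$
contains preimages $g$ and $g'$ of $a$ and $a'$, and its
projections are groups of order at most $|B|$. Put
$N=\{x\in G\mid\pi(x)=\pi(e)\}$. By Proposition~\ref{groups}, for
some prime $p\le|B|$ a function $\omega\colon G\to\Fp$ of degree
at most $D(|B|)$ separates $g^{-1}g'$ from $N$.

For $s\in S$, the element $g^{-1}se$ lies in $G$, and its coset
modulo $N$ depends only on $\pi(s)$. So the formula
\[f(\pi(s))=\omega(g^{-1}se)\]
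defines a function $f\colon A\to\Fp$, and $f(a)\ne f(a')$. Since
the map $s\mapsto g^{-1}se$ acts coordinatewise, $f\circ\pi$ has
degree at most $D(|B|)$. This means that
$f\circ\pi=\sum_jf_j\circ\alpha_j$, where the $f_j$ are functions
$C\to\Fp$ and each $\alpha_j\colon S\to C$ is a projection to
$D(|B|)$ coordinates, not necessarily distinct.

Extend $f$ and the $f_j$ linearly to the semigroup algebras. As
$\pi$ and the $\alpha_j$ are homomorphisms, for every linear
identity $F$ of $C$ and all $s_1,s_2,\ldots\in S$ we have
\[f\bigl(F(\pi(s_1),\pi(s_2),\dots)\bigr)
=\sum_jf_j\bigl(F(\alpha_j(s_1),\alpha_j(s_2),\dots)\bigr)=0.\]
Hence $f$ vanishes on $I_p(C,A)$, and $a-a'\notin I_p(C,A)$.
\end{proof}

One more lemma is needed for the last assertion of
Theorem~\ref{criterion}. It cuts words at the last occurrence of a
variable, as in Pol\'ak's work on varieties of completely regular
semigroups~\cite{Po85}.

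\begin{lemma}
\label{constants} Suppose that $\cB$ consists of transformation
semigroups with constants and $R_2^1\in\var\cB$. Let $T$ be a
completely regular transformation semigroup with constants. If
every subsemigroup of $T$ that contains no constant map lies in
$\var\cB$, then $T\in\var\cB$.
\end{lemma}

\begin{proof}
Let $u=v$ be an identity of $\cB$. Since it holds in $R_2^1$, the
words $u$ and $v$ contain the same variables, and the last
occurrences of these variables come in the same order. For a
variable $x$ of $u$, let $u_x$ and $v_x$ be the suffixes of $u$
and $v$ that follow the last occurrence of $x$. These suffixes
contain the same variables. If they are non-empty, then $u_x=v_x$
is an identity of $\cB$. Indeed, assigning to $x$ the constant map
with value $z$ turns $u=v$ into the equality $zu_x=zv_x$, and the
point $z$ is arbitrary.

Fix an assignment of elements of $T$ to the variables. The
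constant maps form the least component of $T$. Hence whether the
value of a word is constant depends only on the set of its
variables. If the value is not constant, then the values of these
variables generate a subsemigroup without constant maps, which
lies in $\var\cB$. In particular, $u$ and $v$ have equal values if
the value of $u$ is not constant.

Otherwise, take the shortest non-empty suffix of $u$ whose value
is constant. Its first variable $x$ does not occur in it again, so
this suffix is $xu_x$. Either $u_x$ and $v_x$ are empty, or the
value of $u_x$ is not constant and the previous paragraph applies
to the identity $u_x=v_x$. In both cases $xu_x$ and $xv_x$ take
the same value, and this value is a constant map. It is then the
value of both $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $A\in\var\cB$. If $A$ has more than one component, then it has
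a non-trivial semilattice quotient, which gives (S). The
semigroups $A_J$, $r(A_J)$ and $l(A_J)$ lie in $\var\cB$. This
gives (R) and (L), and also (H) by Corollary~\ref{separated}.

Conversely, assume the four conditions. Let $u=v$ be an identity
of $\cB$, and let $a$ and $a'$ be the values of $u$ and $v$ under
an assignment in $A$. If $\var\cB$ contains the 2-element
semilattice, then $u$ and $v$ have the same variables. So, by (S),
the elements $a$ and $a'$ lie in one component $J$, and all
variables of the identity take values in $A_J$. By (R), the
elements $a$ and $a'$ have the same image in $r(A_J)$; that is,
they lie in the same minimal left ideal of $A_J$. By (L), they lie
in the same minimal right ideal. Hence they belong to one subgroup
in the kernel of $A_J$. The polynomial $u-v$ is a linear identity
of $C=B^{D(|B|)}$ over every field $\Fp$, so $a-a'\in I_p(C,A_J)$
for all $p$. Now (H) forces $a=a'$. Thus $A\in\var\cB$.

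Finally, let $\cB$ be as in the last assertion, and assume only
(S), (H) and (L). We prove that $A_J\in\var\cB$ by downward
induction on $J$; for the least component this says that
$A\in\var\cB$. The semigroup $A_J$ inherits (S), (H) and (L), and
by the induction hypothesis $r(A_{J'})\in\var\cB$ for all $J'>J$.
By what has been proved, it remains to check that
$r(A_J)\in\var\cB$. Let $V$ be a subsemigroup of $r(A_J)$ without
constant maps. Its preimage $W$ in $A_J$ is a subsemigroup
disjoint from $J$. If $J'$ is the component of the product of all
elements of $W$, then $J'>J$ and $W\subseteq A_{J'}$. Hence $W$
and $V$ lie in $\var\cB$. The semigroup $r(A_J)$ is completely
regular, being a homomorphic image of $A_J$, so
Lemma~\ref{constants} completes the proof.
\end{proof}

\section{A polynomial algorithm for completely regular inputs}

We first show how to test condition (H). Fix a semigroup $C$ and a
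prime $p$, and put $c=|C|+1$. Let $A$ be any semigroup with $n$
elements, not necessarily completely regular. Our aim is to
compute $I=I_p(C,A)$. The obstacle is that a linear identity may
have $n$ variables taking distinct values in $A$, and there are
$|C|^n$ substitutions for these variables in $C$. We will see
that, modulo an easily computed ideal, $O(\log n)$ variables are
enough.

Let $A^1$ and $C^1$ be obtained by adjoining new identity
elements, and regard $I$ as an ideal of the algebra $R=\Fp A^1$.
Let $\fm_1,\dots,\fm_\ell$ be the maximal two-sided ideals of $R$
of codimension at most $c$. The augmentation ideal is among them,
so $1\le\ell\le n+1$. Put
\[\fr=\fm_1\cap\dots\cap\fm_\ell,\qquad I_0=\fr^c.\]

\begin{lemma}
\label{radical} $I_0\subseteq I$.
\end{lemma}

\begin{proof}
Consider the free associative $\Fp$-algebra with unit on the
variables $x_a$, $a\in A$. Each map $\varphi\colon A\to C$ defines
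a homomorphism from this algebra to $\Fp C^1$. Let $E$ be the
quotient by the intersection of the kernels of these
homomorphisms. The intersection consists of linear identities of
$C$, so $x_a\mapsto a$ induces a surjection $E\to R/I$.

The finite-dimensional algebra $E$ has finitely many ideals
$K_\varphi$ of codimension at most $c$ with zero intersection. The
image of the radical of $E$ in $E/K_\varphi$ is a nilpotent ideal
of dimension less than $c$. Hence the $c$-th power of the radical
of $E$ is zero. A maximal ideal of $E$ is prime, so it contains
some $K_\varphi$ and has codimension at most $c$. Both properties
pass to the quotient $R/I$. Thus every maximal ideal of $R$
containing $I$ is one of the $\fm_i$. Therefore $\fr$ maps into
the radical of $R/I$, and $\fr^c\subseteq I$.
\end{proof}

For each choice of indices $i_1,\dots,i_c\in\{1,\dots,\ell\}$ and
elements $b_1,\dots,b_c\in A$, define a coloring $\psi$ of $A$ by
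\[\psi(a)=\bigl(a+\fm_{i_1},\dots,a+\fm_{i_c},\,[a=b_1],\dots,[a=b_c]\bigr).\]
Each coloring uses at most $\kappa=(2p^c)^c$ colors, and $\kappa$
does not depend on $A$. Numbering the colors, we obtain a set
$\Psi$ of maps $A\to\{1,\dots,\kappa\}$ with
$|\Psi|\le(n+1)^{2c}$. For $\bar a=(a_1,\dots,a_N)\in A^N$ we
write $\psi(\bar a)=(\psi(a_1),\dots,\psi(a_N))$. A function
$\Phi$ from $A^N$ to a vector space is called \emph{decomposable}
if it can be written as
\[\Phi(\bar a)=\sum_{\psi\in\Psi}\Phi_\psi(\psi(\bar a))\]
for some functions $\Phi_\psi$ on $\{1,\dots,\kappa\}^N$.

\begin{lemma}
\label{decomposable} For every non-commutative polynomial
$F(x_1,\dots,x_N)$ over $\Fp$, the function $A^N\to R/I_0$ given
by $\bar a\mapsto F(\bar a)+I_0$ is decomposable.
\end{lemma}

\begin{proof}
The radical of $R/I_0$ is $\mathfrak{n}=\fr/I_0$, and
$\mathfrak{n}^c=0$. By Wedderburn's principal
theorem~\cite[\S11.6]{Pi82}, the radical of a finite-dimensional
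algebra over a finite field has a complementary subalgebra. Thus
\[R/I_0=\Sigma_1\oplus\dots\oplus\Sigma_\ell\oplus\mathfrak{n}\]
as a vector space, where $\Sigma_i$ is a subalgebra that maps
isomorphically onto $R/\fm_i$, and $\Sigma_i\Sigma_j=0$ for
$i\ne j$. Accordingly, the image of $a\in A$ can be written as
\begin{equation}
\label{eq:split}
\sum_{i=1}^\ell\sigma_i(a)+\sum_{b\in A}[a=b]\,\nu_b,
\end{equation}
where $\nu_b\in\mathfrak{n}$, and $\sigma_i(a)\in\Sigma_i$ depends
only on $a+\fm_i$.

We may assume that $F$ is a monomial. Substitute \eqref{eq:split}
for each of its letters and expand. A term of the expansion is
identically zero if it has $c$ or more factors from the second
sum, or two adjacent factors from different subalgebras
$\Sigma_i$. Each remaining term involves fewer than $c$ elements
$b$, and hence at most $c$ indices $i$. It is therefore a function
of $\psi(\bar a)$ for a single $\psi\in\Psi$.
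\end{proof}

Put $t=\lfloor\kappa^2\ln|\Psi|\rfloor+1$ and $k=(\kappa+1)t$.
Then $k=O(\log n)$.

\begin{lemma}
\label{fewvalues} If a decomposable function $\Phi$ on $A^N$
vanishes on all tuples with at most $k$ distinct entries, then
$\Phi=0$.
\end{lemma}

\begin{proof}
Suppose not. Among the tuples $\bar a$ with $\Phi(\bar a)\ne0$,
choose one whose set $Y$ of entries is as small as possible. Then
$|Y|>k$.

Every coloring gives the same color to two out of any $\kappa+1$
elements. Since $\binom{\kappa+1}{2}\le\kappa^2$, for any set of
colorings some pair among these elements is monochromatic for at
least a fraction $\kappa^{-2}$ of that set. Choose such a pair in
$Y$ for the set $\Psi$, discard the pair and the colorings for
which it is monochromatic, and repeat. The set $Y$ is large enough
for $t$ steps, after which at most $|\Psi|(1-\kappa^{-2})^t<1$
colorings remain. We get disjoint pairs
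$\{y_1,z_1\},\dots,\{y_t,z_t\}$ in $Y$ such that each
$\psi\in\Psi$ satisfies $\psi(y_j)=\psi(z_j)$ for some $j$.

For $X\subseteq\{1,\dots,t\}$, let $\bar a^X$ be obtained from
$\bar a$ by replacing all occurrences of $y_j$ by $z_j$ for each
$j\in X$. If $\psi(y_j)=\psi(z_j)$, then adding $j$ to $X$ or
removing it does not change $\psi(\bar a^X)$. So the contributions
of each $\Phi_\psi$ to the following sum cancel in pairs:
\[\sum_X(-1)^{|X|}\Phi(\bar a^X)=0.\]
For non-empty $X$, the tuple $\bar a^X$ has fewer distinct entries
than $\bar a$, whence $\Phi(\bar a^X)=0$. This leaves
$\Phi(\bar a)=0$, a contradiction.
\end{proof}

There are still $n^k$ tuples to examine, which is more than a
polynomial number. We reduce this number by building a basis one
position at a time, as in the identity test of Raz and
Shpilka~\cite{RS05}.

\begin{prop}
\label{ideal} For a fixed semigroup $C$ and a fixed prime $p$, a
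basis of $I_p(C,A)$ can be computed from the multiplication table
of a semigroup $A$ in polynomial time.
\end{prop}

\begin{proof}
By results of Friedl and R\'onyai, see~\cite{Ro90}, the radical of
an associative $\Fp$-algebra given by structure constants, and the
minimal ideals of its semisimple quotient, can be found
deterministically in time polynomial in $p$ and the dimension.
This yields all maximal ideals of $R$. Hence we can compute the
$\fm_i$, the ideal $I_0$ and the set $\Psi$.

For $0\le j\le k$ and $\bar a\in A^j$, let $v_j(\bar a)$ be the
vector over $\Fp$ with entries
\[[\psi(\bar a)=\gamma],\qquad \psi\in\Psi,\ \gamma\in\{1,\dots,\kappa\}^j.\]
Its length is at most $|\Psi|\kappa^k$, which is polynomial in
$n$. We construct sets $Z_j\subseteq A^j$ whose vectors form a
basis of the span of $v_j(A^j)$. The set $Z_0$ consists of the
empty tuple. For a fixed $b\in A$, the vector $v_{j+1}(\bar a,b)$
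is a linear function of $v_j(\bar a)$. Hence the vectors of the
tuples in $Z_j\times A$ have the same span as $v_{j+1}(A^{j+1})$,
and $Z_{j+1}$ can be selected from $Z_j\times A$ by Gaussian
elimination.

For $\bar a\in Z_k$, let $W(\bar a)$ be the space of values
$F(\bar a)$ of all linear identities $F(x_1,\dots,x_k)$ of $C$. To
compute it, we work in the algebra $(\Fp C)^{C^k}\times\Fp A$,
whose dimension $|C|^{k+1}+n$ is polynomial in $n$. The elements
\[\bigl((c_j)_{\bar c\in C^k},\,a_j\bigr),\qquad j=1,\dots,k,\]
generate the subalgebra of all pairs
$\bigl((F(\bar c))_{\bar c\in C^k},F(\bar a)\bigr)$, where $F$ has
no constant term. A basis of this subalgebra is found by adjoining
products of basis elements until the dimension stops growing. Its
intersection with $\{0\}\times\Fp A$ is $\{0\}\times W(\bar a)$.
Thus in polynomial time we obtain the subspace
\[I'=I_0+\sum_{\bar a\in Z_k}W(\bar a).\]

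We claim that $I'=I$. The inclusion $I'\subseteq I$ follows from
Lemma~\ref{radical}. Conversely, let $F(x_1,\dots,x_N)$ be a
linear identity of $C$. By Lemma~\ref{decomposable}, the function
$\Phi(\bar a)=F(\bar a)+I'$ is decomposable, and we must show that
it is zero. If $N=k$, decomposability says that $\Phi(\bar a)$ is
a linear function of $v_k(\bar a)$. As $\Phi$ vanishes on $Z_k$,
it vanishes on $A^k$. For arbitrary $N$, the value of $F$ at a
tuple with at most $k$ distinct entries is a value of a linear
identity in $x_1,\dots,x_k$, obtained from $F$ by identifying
variables. So $\Phi$ vanishes on all such tuples, and $\Phi=0$ by
Lemma~\ref{fewvalues}.
\end{proof}

We now describe, for each fixed set $\cB$, a polynomial algorithm
that decides whether a completely regular semigroup $A$ lies in
$\var\cB$. The construction is by induction on the largest order
$b$ of a member of $\cB$. Information that depends only on $\cB$,
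such as whether $\var\cB$ contains the 2-element semilattice, is
built into the algorithm. If $b=1$, we just check that $|A|=1$.

Let $b>1$ and $|A|=n$. We compute the components of $A$ and the
multiplication tables of all $A_J$, $r(A_J)$ and $l(A_J)$. This
takes polynomial time, and each of these semigroups is completely
regular and has at most $n$ elements. We then test the four
conditions of Theorem~\ref{criterion}. Condition (S) is immediate,
and (H) is tested by Proposition~\ref{ideal}. Conditions (R) and
(L) are dual to each other, and the induction hypothesis is
self-dual, so it suffices to deal with (R).

Put $T=r(A_J)$ and $\cC=\cB^r$. By Lemma~\ref{actions}, we have to
decide whether $T\in\var\cC$. The members of $\cC$ are
transformation semigroups with constants, of order at most $b$.

\smallskip
\noindent\textbf{\emph{Case 1}.} $R_2^1\notin\var\cC$.

Suppose that $T$ contains a non-constant map. This map lies in a
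subgroup of $T$, whose identity element is then non-constant as
well. That idempotent, together with two constant maps with values
in its image, forms a copy of $R_2^1$. So $T\notin\var\cC$. If $T$
contains only constant maps, it is a right zero semigroup, and it
lies in $\var\cC$ if and only if $|T|=1$ or $R_2\in\var\cC$.

\smallskip
\noindent\textbf{\emph{Case 2}.} $R_2^1\in\var\cC$.

By the last assertion of Theorem~\ref{criterion}, we need to test
only (S), (H) and (L) for $T$ and $\cC$. The first two conditions
are handled as before. By Lemma~\ref{actions}, the third says that
$l(T_K)\in\var\cC^l$ for each component $K$ of $T$. Every member
of $\cC^l$ has the form $l(S)$, where $S$ is a subsemigroup of
some $S'\in\cC$. If $S=S'$, then $|l(S)|=1$ by \eqref{eq:const}.
Otherwise $|l(S)|\le|S|<|S'|\le b$. So all members of $\cC^l$ have
order less than $b$, and the induction hypothesis supplies a
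polynomial algorithm for these tests.

\smallskip
Altogether, the algorithm performs a polynomial amount of work and
makes at most $2n^2$ calls to two fixed polynomial algorithms, on
inputs with at most $n$ elements. This completes the induction.

If $B$ is itself completely regular, then it satisfies an identity
$x=x^{d+1}$ with $d\ge1$. An input that violates this identity can
be rejected at once, and an input that satisfies it is completely
regular. We arrive at our main result.

\begin{thm}
\label{main} For every finite semigroup $B$, there is a
deterministic algorithm that decides, in time polynomial in $|A|$,
whether a finite completely regular semigroup $A$ belongs to
$\var B$. In particular, \VM{B} is in $\mathsf{P}$ for every
finite completely regular semigroup~$B$.
\end{thm}

\begin{note}
The second assertion also holds in the two other customary
signatures. If inversion in subgroups is taken as a basic
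operation, then on $\var B$ it is given by the word $x^{2d-1}$,
and one checks this additional identity in $A$. For monoids, an
identity $u=1$ is equivalent to $uy=y$ with a new variable $y$.
Hence a monoid belongs to the monoid variety of $B$ exactly when
it belongs to the semigroup variety of $B$.
\end{note}

\begin{note}
The degree of the polynomial in Theorem~\ref{main} depends on $B$,
and the bound given by our proof grows very fast with $|B|$. We
make no claim about the problem in which $B$ is a part of the
input.
\end{note}

\end{document}
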